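\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Connected sums and negative-definite Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Owens--Strle invariant $m(K)$ is the slope beyond which surgeries on a knot $K$ bound negative-definite four-manifolds. We show that, contrary to their conjecture, it is not subadditive under connected sum, even for torus knots. We prove instead that
$m(K_1\#\cdots\#K_k)\le \sum m(K_i)+(k-1)/2$, and that this constant is optimal for every $k$.
\end{abstract}

\maketitle

\section{Introduction}

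By Donaldson's diagonalisation theorem \cite{d}, not every oriented rational homology three-sphere is the boundary of a smooth negative-definite four-manifold. When it is, we say for short that it \emph{bounds}. Among the positive surgeries on the right-handed trefoil, for instance, those which bound are exactly those of slope at least $4$. Owens and Strle \cite{os} showed that every knot $K\subset S^3$ has such a threshold: the number
$$m(K)=\inf\{r\in\qq_{>0}\mid S^3_r(K)\text{ bounds}\}$$
is a finite concordance invariant, and $S^3_r(K)$ bounds for all $r>m(K)$. They computed it for torus knots, and it has since been used to study fillability of contact structures \cite{dlw,nonino}.

How does this threshold behave under connected sum? By \cite[Theorem 1(d)]{os},
$$\ceil{m(K\#C)}\le\ceil{m(K)}+\ceil{m(C)},$$
so $m(K\#C)<m(K)+m(C)+2$. Owens and Strle made two conjectures. The first is that $m$ itself is subadditive. The second, which implies the first, is that for all positive rationals $r,s$ there is a negative-definite cobordism from $S^3_r(K)\sqcup S^3_s(C)$ to $S^3_{r+s}(K\#C)$. They constructed such cobordisms in some cases, including $r+s\in\zz$. We know of no later progress on either conjecture. The following theorem gives the optimal inequality; parts (a) and (b) are proved in Section \ref{sec:upper} and part (c) in Section \ref{sec:twisted}.

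\begin{maintheorem}\label{thm:main}
(a) For all knots $K$ and $C$ we have $m(K\#C)\le m(K)+\ceil{m(C)}$. In particular, subadditivity holds if one of $m(K)$, $m(C)$ is an integer.\\
(b) For all knots $K_1,\dots,K_k$,
$$m(K_1\#\cdots\#K_k)\le m(K_1)+\dots+m(K_k)+\frac{k-1}2.$$
(c) For every $k\ge2$, part (b) becomes false if $(k-1)/2$ is replaced by a smaller constant.
\end{maintheorem}

Both conjectures are therefore false. In Section \ref{sec:torus} we show that they already fail, by as much as possible, for torus knots.

\begin{maintheorem}\label{thm:torus}
(a) If $K=T_{79,40}$ and $C=T_{40,27}$, then
$$m(K)+m(C)=4188-\tfrac56\qquad\text{and}\qquad m(K\#C)\ge4188-\tfrac23.$$
(b) The supremum of $m(K\#C)-m(K)-m(C)$ over all pairs of positive torus knots is $1/2$.
\end{maintheorem}

The failure is governed by a Seifert fibred space which depends on the fractional parts of the slopes. For a rational number $\alpha\in(0,1)$ write
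$$\frac1\alpha=[a_1,\dots,a_l]^-=a_1-\frac1{[a_2,\dots,a_l]^-}$$
with integers $a_i\ge2$, and call $(a_1,\dots,a_l)$ the \emph{chain} of $\alpha$. The chain of $0$ is empty. Consider the star-shaped plumbing of disk bundles over spheres with central weight $e$ whose legs, read outwards, are the chains of $\alpha_0,\dots,\alpha_k$. Denote its boundary by $M(e;\alpha_0,\dots,\alpha_k)$ and its intersection lattice by $\Lambda(e;\alpha_0,\dots,\alpha_k)$. We call a lattice \emph{representable} if it admits a homomorphism to some standard lattice $\zz^N$ which preserves the pairing.

\begin{maintheorem}\label{thm:seifert}
Let $\alpha_1,\dots,\alpha_k\in(0,1)$ and $\alpha_0\in[0,1)$ be rational, and let $e\ge1$ be an integer. Consider the following statement.
\begin{itemize}
\item[$(*)$] For all knots $K_1,\dots,K_k$ and integers $n_1,\dots,n_k\ge0$ such that each $S^3_{n_i+\alpha_i}(K_i)$ bounds, the surgery on $K_1\#\cdots\#K_k$ with slope $n_1+\dots+n_k+e-\alpha_0$ bounds.
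\end{itemize}
(a) If $e>\alpha_0+\dots+\alpha_k$ and $M(e;\alpha_0,\dots,\alpha_k)$ bounds, then $(*)$ holds.\\
(b) If $(*)$ holds, then $\Lambda(e;\alpha_0,\dots,\alpha_k)$ is representable.
\end{maintheorem}

The conclusion of (b) is exactly what Donaldson's theorem yields from the hypothesis of (a). Let $F(\alpha_1,\dots,\alpha_k)$ be the supremum of $m(K_1\#\cdots\#K_k)-\sum n_i$ over all knots $K_i$ and integers $n_i\ge0$ such that each $S^3_{n_i+\alpha_i}(K_i)$ bounds. Subadditivity would give $F\le\sum\alpha_i$.

\begin{maincor}\label{cor:F}
(a) If $k\ge2$ and $\alpha_i+\alpha_j>1$ for all $i\ne j$, then
$$F(\alpha_1,\dots,\alpha_k)=k-1+\min_i\alpha_i.$$
(b) If $\alpha+\beta\le1$, then $\alpha+\beta\le F(\alpha,\beta)\le1$. We have $F(\alpha,\beta)=\alpha+\beta$ if $\alpha=a/p$ and $\beta=1-b/q$ for positive integers $a,b,p,q$ with $bp-aq=1$.\\
(c) If $3/10<\beta\le1/3$, then $F(1/2,\beta)=5/6$.
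\end{maincor}

Thus $F(\alpha,\beta)$ is known whenever $\alpha+\beta\ge1$, and the cobordism conjecture fails for every pair of fractional parts with sum greater than $1$ (for suitable integer parts). We do not determine $F(\alpha,\beta)$ for all $\alpha+\beta<1$.

Our lower bounds rest on Zemke's inequality \cite{zemke} for the invariant $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss}. We also use Feller and Krcatovich's formula for $\Upsilon$ of torus knots \cite{fk}, which builds on work of Bodn\'ar and N\'emethi. The idea of using Floer homology to constrain the vector in $\zz^N$ given by a surgery trace is familiar from Greene's work \cite{greene}; see also \cite{qin}. The new point is that, for knots with twisting parameters of very different sizes, this one vector encodes an entire plumbing lattice.

\section{Seifert spaces and surgery cobordisms}\label{sec:cob}

In this section we prove Theorem \ref{thm:seifert}(a) and find some Seifert spaces to which it applies. All manifolds are smooth, compact and oriented. We use the following results of \cite{os}, numbered as in the arXiv version.
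\begin{itemize}
\item[(OS1)] If $t>r>0$ and $S^3_r(K)$ bounds, then so does $S^3_t(K)$ (Lemma 2.6). Thus $S^3_t(K)$ bounds if $t>m(K)$, and $m(K)\ge t$ if it does not bound.
\item[(OS2)] If $r,s>0$, $r+s\in\zz$, and $S^3_r(K)$ and $S^3_s(C)$ bound, then so does $S^3_{r+s}(K\#C)$ (Lemma 2.7).
\item[(OS3)] For coprime $p,q>1$, let $0<q^*<p$ and $0<p^*<q$ be the inverses of $q$ modulo $p$ and of $p$ modulo $q$. Then $m(T_{p,-q})=0$. If $p>q$ and the Euclidean algorithm for $p/q$ has an odd number of steps, then $m(T_{p,q})=pq-p/q^*$ (Theorem 2).
\item[(OS4)] For $r<pq-1$ we have $S^3_r(T_{p,q})=M\big(2;\frac{q^*}p,\frac{p^*}q,1-\frac1{pq-r}\big)$ (Lemma 4.4).
\end{itemize}

The lattice $\Lambda(e;\alpha_0,\dots,\alpha_k)$ is positive-definite if $e>\sum\alpha_i$, and contains a vector of negative square if $e<\sum\alpha_i$. Its graph is a tree, so the sign of the pairing along each edge may be chosen freely. The next lemma extends the construction behind (OS2).

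\begin{lemma}\label{lem:cob}
In the notation of Theorem \ref{thm:seifert}, suppose that $e>\alpha_0+\dots+\alpha_k$. Put $r_i=n_i+\alpha_i$ and $t=n_1+\dots+n_k+e-\alpha_0$. There is a negative-definite cobordism from
$$M(e;\alpha_0,\dots,\alpha_k)\#S^3_{r_1}(K_1)\#\cdots\#S^3_{r_k}(K_k)$$
to $S^3_t(K_1\#\cdots\#K_k)$.
\end{lemma}

\begin{proof}
Let $l_i$ be the length of the chain of $\alpha_i$. If this chain is $(a_1,\dots,a_{l_i})$, then $r_i=[n_i,-a_1,\dots,-a_{l_i}]^-$. So $S^3_{r_i}(K_i)$ is presented by $K_i$ with framing $n_i$, followed by a chain of unknots with framings $-a_1,\dots,-a_{l_i}$. Since $r_i>0$, the linking matrix has exactly one positive eigenvalue. The split union of these $k$ diagrams and the plumbing diagram describes a four-manifold $X_0$ with
$$b_2^+(X_0)=k+1+l_0+l_1+\dots+l_k.$$
For each $i\ge1$, attach a $2$-handle along a $0$-framed unknot which is a common meridian of the last component of the $i$th diagram and the last component of the leg for $\alpha_i$. Call the result $X_1$, and let $W$ be the cobordism formed by the new handles.

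We use a standard move \cite[Chapter 5]{gs}. Suppose a $0$-framed unknot joins two otherwise split parts of a diagram, as a common meridian of components $J$ and $J'$. It may be erased if $J\cup J'$ is replaced by $J\#J'$, with the sum of the two framings. (Slide $J$ over $J'$, then remove $J'$ and its $0$-framed meridian.) This preserves the boundary and lowers each of $b_2^+$ and $b_2^-$ by one.

Apply the move to the $i$th new unknot. The components with framings $a_{l_i}$ and $-a_{l_i}$ merge into a $0$-framed unknot, which is a common meridian of the two preceding components, so the move can be repeated. After $l_i+1$ moves, $K_i$ has been summed with the central component. We choose the signs of the clasps of the new unknots so that these sums respect the orientations of the $K_i$.

What finally remains is $K_1\#\cdots\#K_k$ with framing $e+\sum n_i$, followed by the chain of $\alpha_0$. This presents the surgery with slope $t$, and it is positive-definite since $t>0$. Hence
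$$b_2^+(X_1)=1+l_0+\sum_{i=1}^k(l_i+1)=b_2^+(X_0).$$
Both ends of $W$ are rational homology spheres, so $W$ is negative-definite.
\end{proof}

Theorem \ref{thm:seifert}(a) follows by gluing this cobordism to a boundary connected sum of negative-definite fillings.

\begin{lemma}\label{lem:farey}
Suppose $0<a/p<b/q<1$ with $bp-aq=1$, and let $0<\gamma<1/pq$ be rational. Then $M(1;a/p,1-b/q,\gamma)$ bounds.
\end{lemma}

\begin{proof}
Here $q^*=p-a$ and $p^*=b$. Put $r=pq-1/\gamma<0$. Reversing the orientation of $M(2;\beta_0,\beta_1,\beta_2)$ gives $M(1;1-\beta_0,1-\beta_1,1-\beta_2)$. By (OS4), our manifold is therefore $-S^3_r(T_{p,q})=S^3_{-r}(T_{p,-q})$. This bounds by (OS3) and (OS1).
\end{proof}

The three fractions in this lemma have sum less than $1$, so they may be used in any order as $\alpha_0,\alpha_1,\alpha_2$ in Theorem \ref{thm:seifert}(a), with $e=1$.

\section{Upper bounds}\label{sec:upper}

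In this section we prove the two inequalities in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
(a) Write $m(K)=n_1+\alpha$ with $n_1\in\zz$ and $0\le\alpha<1$, and put $n_2=\ceil{m(C)}$. Choose fractions $\alpha<a/p<b/q<1$ with $bp-aq=1$, and a rational $0<\gamma<1/pq$. Both $S^3_{n_1+a/p}(K)$ and $S^3_{n_2+\gamma}(C)$ bound. Lemma \ref{lem:farey} and Theorem \ref{thm:seifert}(a), with $\alpha_0=1-b/q$, give $m(K\#C)\le n_1+n_2+b/q$. We may take $b/q$ arbitrarily close to $\alpha$.

(b) By induction it suffices to treat two knots. Write $m(K)=n_1+\alpha$ and $m(C)=n_2+\beta$ with $n_1,n_2\in\zz$; we may assume $0\le\beta\le\alpha<1$. Put $\mu=m(K\#C)-n_1-n_2$. We must show that $\mu\le\alpha+\beta+1/2$.

If $\alpha\ge1/2$, then part (a) gives $\mu\le1+\beta$, which suffices. So suppose $\alpha<1/2$. If $\beta\ge1/3$, then (OS2) with slopes $n_1+1/2$ and $n_2+1/2$ gives $\mu\le1$, which again suffices.

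For the other cases, Lemma \ref{lem:farey} shows that $M(1;1/3,1/2,\gamma)$ bounds for $0<\gamma<1/6$. Apply Theorem \ref{thm:seifert}(a) as in the following table, with $\gamma$ tending to $1/6$.
$$\begin{array}{l|c|c}
\text{case}&(\alpha_0,\alpha_1,\alpha_2)&\text{conclusion}\\ \hline
1/6\le\beta<1/3&(\gamma,1/2,1/3)&\mu\le5/6\\
\beta<1/6,\ \alpha\ge1/3&(1/3,1/2,\gamma)&\mu\le2/3\\
\beta<1/6,\ \alpha<1/3&(1/2,1/3,\gamma)&\mu\le1/2
\end{array}$$
In the first two rows $\alpha+\beta\ge1/3$, so $\mu\le\alpha+\beta+1/2$ in all three.
\end{proof}

\section{Upsilon and lattices}\label{sec:ups}

In this section we set up the obstruction. For $x\in\mathbb R$ let $\varphi(x)=\delta(1-\delta)$, where $\delta$ is the distance from $x$ to $\zz$. This function is even, periodic and $1$-Lipschitz, and $\delta/2\le\varphi(x)\le\delta$. For $v\in\zz^N$, with Euclidean norm $|v|$ and $\ell^1$ norm $\|v\|_1$, put
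$$\varphi_v(x)=\sum_i\varphi(v_ix),\qquad \Psi_v(x)=\varphi_v(x)-|v|^2x(1-x).$$

\begin{lemma}[Zemke {\cite[Theorem 1.1]{zemke}}]\label{lem:zemke}
Let $W$ be a cobordism from $S^3$ to $S^3$ with $b_1(W)=b_2^+(W)=0$, containing an annulus from $J$ to $J'$. Suppose the class of the annulus has coordinates $v$ in a basis of $H_2(W)/\mathrm{Tors}$ for which the intersection form is $-I$. Then
$$\Upsilon_{J'}(2x)\ge\Upsilon_J(2x)+\Psi_v(x)\qquad(0\le x\le1).$$
\end{lemma}

In \cite{zemke} the last term is a maximum over characteristic vectors, which in coordinates reads
$$\sum_i\max_{c\text{ odd}}\tfrac14(1-c^2+4cv_ix-4v_i^2x).$$
The $i$th maximum occurs at $c=2\lfloor v_ix\rfloor+1$ and equals $\varphi(v_ix)-v_i^2x(1-x)$. A right-handed full twist is produced by a $(-1)$-framed $2$-handle. So the lemma applies when $J'$ is obtained from $J$ by such twists along the components of an unlink, with $v$ the vector of linking numbers.

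Say that a knot $J$ has \emph{type} $v$ if $\Upsilon_J(2x)=\Psi_v(x)$ for $0\le x\le1$. Since $\Upsilon$ is additive \cite{oss}, types concatenate under connected sum. By \cite[Proposition 6.3]{oss} and \cite[Propositions 2.1 and 2.2]{fk}, the knot $T_{p,p+1}$ has type $(p)$, and for coprime $p,q\ge1$,
\begin{equation}\label{eq:fk}
\Upsilon_{T_{p,q+p}}=\Upsilon_{T_{p,q}}+\Upsilon_{T_{p,p+1}}.
\end{equation}

\begin{lemma}\label{lem:obstr}
Let $J$ have type $v$, let $n\ge1$ be an integer, and let $\alpha_0\in[0,1)$ have chain $(a_1,\dots,a_l)$. Put $\kappa=n-|v|^2$. If $S^3_{n-\alpha_0}(J)$ bounds, then there are vectors $\sigma,w_1,\dots,w_l$ in some $\zz^N$ with
$$|\sigma|^2=n,\quad |w_i|^2=a_i,\quad \sigma\cdot w_1=1,\quad w_i\cdot w_{i+1}=-1,$$
and all other pairings zero, such that
\begin{equation}\label{eq:key}
\varphi_\sigma(x)\le\varphi_v(x)+\kappa x(1-x)\qquad(0\le x\le1).
\end{equation}
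\end{lemma}

\begin{proof}
Let $W$ be a negative-definite filling; after surgery on loops we may assume $b_1(W)=0$. Let $X$ be the positive-definite $2$-handlebody given by $J$ with framing $n$, followed by the chain of $\alpha_0$. Then $Z=X\cup(-W)$ is closed and positive-definite, so $H_2(Z)/\mathrm{Tors}\cong\zz^N$ by \cite{d}. The $2$-handles of $X$, suitably oriented, give $\sigma,w_1,\dots,w_l$.

Remove from $-Z$ the $0$-handle of $X$, and also a small ball centred on the core of the handle attached along $J$. What is left of this core is an annulus from the unknot to $J$, with class $\pm\sigma$. Lemma \ref{lem:zemke} gives $\Psi_v\ge\Psi_\sigma$, which is \eqref{eq:key}.
\end{proof}

The next lemma recovers a configuration of vectors from \eqref{eq:key}. Call a sequence of positive integers $y_0,y_1,\dots,y_H$ \emph{$R$-sparse} if $y_0=1$, and for each $j\ge1$ the number $y_j$ is a multiple of $y_{j-1}$ with $y_j\ge Ry_{j-1}^2$.

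\begin{lemma}\label{lem:rigid}
Given $u_0,\dots,u_H\in\zz^L$, $\kappa\in\zz$ and $A>0$, there is a number $R$ with the following property. Let $y_0,\dots,y_H$ be $R$-sparse, and put $v=\sum y_ju_j$. Suppose $\sigma\in\zz^N$ satisfies $|\sigma|^2=|v|^2+\kappa$ and \eqref{eq:key}. Then $\sigma=\sum y_j\tilde u_j$ for vectors $\tilde u_j\in\zz^N$ such that
$$|\tilde u_0|^2=|u_0|^2+\kappa,\qquad \tilde u_i\cdot\tilde u_j=u_i\cdot u_j\quad\text{for }(i,j)\ne(0,0).$$
Moreover, every $w\in\zz^N$ with $|w|^2\le A$ and $|w\cdot\sigma|\le1$ is orthogonal to $\tilde u_1,\dots,\tilde u_H$.
\end{lemma}

\begin{proof}
Put $B=1+|\kappa|+\sum\|u_j\|_1$, and take $R>34B^2+4B\sqrt A+2$. For $1\le j\le H$ let $\sigma_{j-1}$ be a vector congruent to $\sigma$ modulo $y_j$ with all entries at most $y_j/2$ in absolute value. Put $\sigma_H=\sigma$. Since $v\equiv\sum_{i<j}y_iu_i$ modulo $y_j$, inequality \eqref{eq:key} at $x=1/y_j$ gives
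$$\frac{\|\sigma_{j-1}\|_1}{2y_j}\le\varphi_\sigma\Big(\frac1{y_j}\Big)\le\frac{\|\sum_{i<j}y_iu_i\|_1+|\kappa|}{y_j}\le\frac{By_{j-1}}{y_j}.$$
Thus $|\sigma_j|\le2By_j$ for $j<H$. The same bound holds for $j=H$, because $|\sigma|^2=|v|^2+\kappa$. Define $\tilde u_0=\sigma_0$ and $\tilde u_j=(\sigma_j-\sigma_{j-1})/y_j$. These vectors are integral, they have norm at most $4B$, and $\sigma=\sum y_j\tilde u_j$.

Consider a finite list of positive numbers, each at least $R$ times its predecessor. There is no nontrivial linear relation among them with integer coefficients of absolute value less than $R-1$, since the last nonzero term would dominate the rest. The products $y_iy_j$ with $i\le j$, in the order
$$y_0^2,\ y_0y_1,\ y_1^2,\ y_0y_2,\ y_1y_2,\ y_2^2,\ \dots,$$
form such a list. Expanding $|\sigma|^2-|v|^2-\kappa y_0^2=0$ gives a relation among them with coefficients at most $34B^2$ in absolute value. All these coefficients vanish, which is the first assertion. For the second, argue in the same way with the relation $\sum y_j(w\cdot\tilde u_j)-y_0(w\cdot\sigma)=0$.
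\end{proof}

\section{Torus knots}\label{sec:torus}

In this section we prove Theorem \ref{thm:torus}. For $a,b\ge2$ and $h\ge1$ let
$$K_a=T_{2a+1,\,a+1},\qquad C_{h,b}=T_{h(2b+1)+b,\,2b+1}.$$
By \eqref{eq:fk}, $K_a\#C_{h,b}$ has type
$$v=(a+1,a,\underbrace{2b+1,\dots,2b+1}_{h},b,b).$$
The Euclidean algorithms for the two knots have quotients $1,1,a$ and $h,2,b$, and $q^*$ equals $2$ and $2h+1$ respectively. So (OS3) gives
$$m(K_a)=(a+1)^2+a^2-\frac12,\qquad m(C_{h,b})=h(2b+1)^2+2b^2-\frac h{2h+1}.$$
Writing $n=|v|^2$, we have
\begin{equation}\label{eq:sum}
m(K_a)+m(C_{h,b})=n-\frac12-\frac h{2h+1}.
\end{equation}

\begin{proposition}\label{prop:explicit}
Let $b\ge13$ be odd, $a=3b$ and $h=1$. Then the surgery on $K_a\#C_{h,b}$ with slope $n-2/3$ does not bound.
\end{proposition}

\begin{proposition}\label{prop:limit}
Fix $h\ge1$ and $j\ge2$. If $b$ is sufficiently large, and $a$ is a multiple of $2b$ which is sufficiently large in terms of $b$, then the surgery on $K_a\#C_{h,b}$ with slope $n-j/(2j-1)$ does not bound.
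\end{proposition}

Below, $e_1,e_2,\dots$ is the standard basis of $\zz^N$, which we permute and change by signs as convenient. A \emph{root} is a vector of square $2$.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Here $v=(3b+1,3b,2b+1,b,b)$ and $n=24b^2+10b+2$. The chain of $2/3$ is $(2,2)$. If the surgery bounds, Lemma \ref{lem:obstr} gives $\sigma$ and roots $w_1,w_2$, with $\varphi_\sigma\le\varphi_v$.

We have $b^2\varphi_v(1/b)=2(b-1)$. An entry of $\sigma$ congruent to $\pm\rho$ modulo $b$, where $0\le\rho\le b/2$, contributes $\rho(b-\rho)$ to $b^2\varphi_\sigma(1/b)$. So the nonzero residues of $\sigma$ consist either of a single $\pm2$, or of at most two $\pm1$'s. As $|\sigma|^2\equiv2$ modulo $b$, we may write
$$\sigma=b\tau+e_1+e_2,\qquad b|\tau|^2+2(\tau_1+\tau_2)=24b+10.$$
Since $b$ is odd, $|\tau|^2=24+2i$ and $\tau_1+\tau_2=5-bi$ for some integer $i$. The inequality $(\tau_1+\tau_2)^2\le2|\tau|^2$ reads $(bi-5)^2\le48+4i$, and forces $i=0$. Thus $|\tau|^2=24$ and $\tau_1+\tau_2=5$.

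For $w=w_1,w_2$ we have $|w\cdot\sigma|\le1$ and $|w\cdot(e_1+e_2)|\le2$, so $w\cdot\tau=0$. Hence $w_1\cdot(e_1+e_2)=1$ and $w_2\cdot(e_1+e_2)=0$. We may assume that $w_1=e_1-e_3$, and that $w_2$ is $e_2-e_1$ or $e_3-e_4$. The first choice gives $\tau_1=\tau_2$, which is impossible as their sum is odd. So $\tau_1=\tau_3=\tau_4$, and $3\tau_1^2+(5-\tau_1)^2\le24$. Omitting zero entries, this leaves
$$\tau=(1,4,1,1,2,1)\qquad\text{or}\qquad\tau=(2,3,2,2,1,1,1).$$
In both cases at least four entries of $\tau$ are prime to $3$. The corresponding entries of $\sigma$ are congruent to $b$, $b+1$, $2b$ or $2b+1$ modulo $3b$. Therefore
$$9b^2\varphi_\sigma\Big(\frac1{3b}\Big)\ge4(2b+1)(b-1)>6b^2+2b-2=9b^2\varphi_v\Big(\frac1{3b}\Big),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Write $v=u_0+bu_1+au_2$, where, with exponents denoting repetition,
$$u_0=(1,0,1^h,0,0),\quad u_1=(0,0,2^h,1,1),\quad u_2=(1,1,0^h,0,0).$$
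The chain of $j/(2j-1)$ is $(2,j)$. Suppose the surgery bounds. Lemmas \ref{lem:obstr} and \ref{lem:rigid}, with $\kappa=0$ and $A=j$, give $\sigma=\tilde u_0+b\tilde u_1+a\tilde u_2$ and vectors $w_1,w_2$ orthogonal to $\tilde u_1$ and $\tilde u_2$. In particular $w_1\cdot\tilde u_0=1$.

Put $\eta=2\tilde u_0-\tilde u_1$. Since $2u_0-u_1=(2,0,0^h,-1,-1)$, we have $|\eta|^2=6$ and $\eta\cdot\tilde u_0=2$. Furthermore $\tilde u_2$ and $w_1$ are orthogonal roots, each of which has pairing $1$ with $\tilde u_0$ and pairing $2$ with $\eta$.

Let $\nu$ be the number of odd entries of $\tilde u_1$, or equivalently of $\eta$. We have $\|\tilde u_0\|_1\le|\tilde u_0|^2=h+1$, and $2b$ divides $a$. So \eqref{eq:key} at $x=1/2b$ gives
$$\frac\nu4-\frac{h+1}{2b}\le\varphi_\sigma\Big(\frac1{2b}\Big)\le\varphi_v\Big(\frac1{2b}\Big)\le\frac12+\frac{h+1}{2b}.$$
For $b>4(h+1)$ this forces $\nu\le2$, so we may take $\eta=2e_1+e_2+e_3$.

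The roots having pairing $2$ with $\eta$ are $e_2+e_3$ and $e_1\pm e_i$ with $i\ge4$. The first has even pairing with $\tilde u_0$, since $\eta$ does. So $\tilde u_2$ and $w_1$ are both of the second kind, and by orthogonality they are $e_1+e_i$ and $e_1-e_i$ for the same $i$. They are then congruent modulo $2$. This contradicts $w_2\cdot\tilde u_2=0$ and $w_2\cdot w_1=-1$.
\end{proof}

Theorem \ref{thm:torus}(a) is Proposition \ref{prop:explicit} with $b=13$, together with \eqref{eq:sum} and (OS1). Proposition \ref{prop:limit} gives pairs of positive torus knots with
$$m(K\#C)-m(K)-m(C)\ge\frac12+\frac h{2h+1}-\frac j{2j-1}.$$
Theorem \ref{thm:torus}(b) follows by letting $h,j\to\infty$ and using Theorem \ref{thm:main}(b).

\section{Twisted torus knots}\label{sec:twisted}

In this section we prove Theorem \ref{thm:seifert}(b), Corollary \ref{cor:F} and Theorem \ref{thm:main}(c). The following proposition supplies the knots we need.

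\begin{proposition}\label{prop:knots}
Let $\alpha\in(0,1)$ be rational, with chain $(a_1,\dots,a_h)$. There are vectors $u_0,\dots,u_h$ in some $\zz^L$ with the following properties.\\
(a) Put $z_j=u_j-u_{j+1}$ for $0\le j\le h$, where $u_{h+1}=0$. Then $|z_0|^2=1$, $|z_j|^2=a_j$ for $j\ge1$, $z_j\cdot z_{j+1}=-1$, and all other pairings of the $z_j$ vanish.\\
(b) Given positive integers $R$ and $y_1$, there are $y_2,\dots,y_h$, with $y_j$ a multiple of $y_{j-1}$ and $y_j\ge Ry_{j-1}^2$, and a knot $K$ of type
$$v=u_0+y_1u_1+\dots+y_hu_h$$
such that the surgery on $K$ with slope $|v|^2-1+\alpha$ bounds.
\end{proposition}

We will obtain $K$ by performing only some of the twists that turn an unknot into a torus knot. The first step is to place all these twists in one disk. Twists are always full and right-handed.

\begin{lemma}\label{lem:braid}
Given positive integers $y_1,c_1,\dots,c_h$, define
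$$s_0=1,\qquad s_j=s_{j-1}+y_j,\qquad y_{j+1}=y_j+c_js_j\qquad(1\le j\le h).$$
There is an unknot $U$, and a disk $D$ meeting $U$ transversely in points of the same sign, as follows. The disk $D$ contains nested subdisks $D_1\subset\dots\subset D_h$, and subdisks $D_j'\subset D_j$ with $D'_j\cap D_{j-1}=\emptyset$ for $j>1$. The disks $D_j$ and $D_j'$ meet $U$ in $s_j$ and $y_j$ points respectively. Twisting $c_j$ times along each $\partial D_j$, and once along each $\partial D_j'$, turns $U$ into $T_{s_h,y_{h+1}}$.
\end{lemma}

\begin{proof}
Let $X_{p,q}\in B_{p+q}$ be the positive braid in which the first $p$ strands cross the last $q$, each group moving as a flat band. For $\beta\in B_p$ and $\gamma\in B_q$, let $\beta\otimes\gamma$ denote their juxtaposition, and let $L(\beta,\gamma)$ be the closure of $(\beta\otimes\gamma)X_{p,q}$. As is well known, $L(1_p,1_q)=T_{p,q}$. If $\theta_p\in B_p$ is the full twist, then
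\begin{equation}\label{eq:moves}
L(\beta,\gamma\otimes1_p)=L(\beta\theta_p,\gamma),\qquad L(\gamma\otimes\beta,1_q)=L(\beta,\gamma\theta_q).
\end{equation}
To see this, view the left-hand sides as closed braids of three bands, of widths $p,q,p$ and $q,p,q$ respectively. Only one crossing of bands involves the third position in the former case, or the first position in the latter. This crossing is between bands of equal width, so it is a positive curl in the closure. Pulling the curl tight replaces it by a full twist. This twist, together with $\gamma$ in the latter case, can be slid along the band to the top of the braid, giving \eqref{eq:moves}.

Define $\beta_0=1_1$ and
$$\beta_j=(\theta_{y_j}^{-1}\otimes\beta_{j-1})\,\theta_{s_j}^{-c_j}\in B_{s_j}.$$
Applying the first identity $c_j$ times and the second once gives
$$L(\beta_j,1_{y_{j+1}})=L(\theta_{y_j}^{-1}\otimes\beta_{j-1},1_{y_j})=L(\beta_{j-1},1_{y_j}).$$
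Hence $U=L(\beta_h,1_{y_{h+1}})$ is the unknot $T_{1,y_1}$.

Let $D$ be a horizontal disk at the top of the braid meeting the first $s_h$ strands. Let $D_j$ be a round subdisk meeting the last $s_j$ of these strands, and $D'_j$ one meeting the first $y_j$ of the strands through $D_j$. The twists along these disks commute, and the stated twists cancel $\beta_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:knots}]
(a) The vectors come from the usual duality between the chains of $\alpha$ and $1-\alpha$ \cite{riem}. Let $(b_1,\dots,b_l)$ be the chain of $1-\alpha$. Put $h_0=0$ and $h_i=1+\sum_{j\le i}(b_j-2)$, so that $1\le h_1\le\dots\le h_l$. For now let $h$ denote $h_l$; we will see that it is the length of the chain of $\alpha$.

In $\zz^{h+l}$, with orthonormal basis $g_1,\dots,g_h,f_1,\dots,f_l$, put $f_0=g_{h+1}=0$ and
$$u_0=\sum_if_i,\qquad u_j=g_j+\sum_{i:\,h_i\ge j}f_i,\qquad \omega_i=f_i-f_{i-1}-\sum_{h_{i-1}<j\le h_i}g_j,$$
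for $1\le j\le h$ and $1\le i\le l$. The $\omega_i$ form a linear chain with weights $b_i$, and they are orthogonal to $u_1,\dots,u_h$. We have
$$z_0=-g_1,\qquad z_j=g_j-g_{j+1}+\sum_{i:\,h_i=j}f_i\quad(j\ge1).$$
So $z_0,\dots,z_h$ form a linear chain, with $|z_0|^2=1$ and all other weights at least $2$.

The spans of $\omega_1,\dots,\omega_l$ and of $z_1,\dots,z_h$ are orthogonal complements in $\qq^{h+l}$. The vector $z_0$ has pairing $\pm1$ with $\omega_1$ and $z_1$, and is orthogonal to the other members of these two chains. Projecting $z_0$ onto the two spans gives
$$1=\frac1{[b_1,\dots,b_l]^-}+\frac1{[\,|z_1|^2,\dots,|z_h|^2\,]^-}.$$
The first term on the right is $1-\alpha$, so $(|z_1|^2,\dots,|z_h|^2)$ is the chain of $\alpha$.

(b) Let $\mu_j$ be the number of $i\ge1$ with $h_i=j$. In Lemma \ref{lem:braid}, choose $c_1,\dots,c_h$ in turn, with $c_j\ge\mu_j$ a multiple of $y_j$ so large that $y_{j+1}\ge Ry_j^2$. Then $y_j$ divides $y_{j+1}$, and
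$$v=\sum_jy_jg_j+\sum_is_{h_i}f_i.$$
Let $G_j=\partial D_j'$. Let $F_i$ be a parallel copy of $\partial D_{h_i}$ in $D$, chosen so that $F_{i-1}$ lies inside $F_i$. These $h+l$ circles form an unlink, and their linking numbers with $U$ are the entries of $v$. Define $K$ by twisting $U$ once along each of them.

We first compute the type of $K$. The knot $T=T_{s_h,y_{h+1}}$ is obtained from $K$ by $c_j-\mu_j$ further twists along each $\partial D_j$. Let $v'$ be the vector of linking numbers of these further twists. By \eqref{eq:fk},
$$\Upsilon_{T_{s_j,y_{j+1}}}=\Upsilon_{T_{s_{j-1},y_j}}+c_j\Upsilon_{T_{s_j,s_j+1}}+\Upsilon_{T_{y_j,y_j+1}},$$
so $T$ has type $(v,v')$. Applying Lemma \ref{lem:zemke} from $U$ to $K$, and then from $K$ to $T$, gives
$$\Psi_v(x)\le\Upsilon_K(2x)\le\Upsilon_T(2x)-\Psi_{v'}(x)=\Psi_v(x).$$
Thus $K$ has type $v$.

It remains to construct the filling. Attach $(-1)$-framed $2$-handles to $B^4$ along all the $G_j$ and $F_i$. The resulting manifold $V$ is a punctured connected sum of copies of $\overline{\mathbb{CP}}{}^2$, and $U$ becomes $K$ in $\partial V=S^3$. A disk $\Delta\subset B^4$ bounded by $U$ is then a disk in $V$ bounded by $K$. Its class is $\pm v$, so it has square $-|v|^2$ relative to the Seifert framing of $K$.

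Let $P_i\subset D$ be the planar surface bounded by $F_i$, by $F_{i-1}$ if $i>1$, and by the $G_j$ with $h_{i-1}<j\le h_i$. It has $b_i$ boundary components. The knot $U$ meets $P_1$ once and misses the other $P_i$. Shrink the $P_i$ slightly to make them disjoint, push their interiors into $B^4$, and cap off their boundary curves by disks in the $2$-handles. This gives embedded spheres $\Sigma_i$ of square $-b_i$.

The only handles containing two caps are those along $F_1,\dots,F_{l-1}$. In each of these the two caps can be chosen to meet transversely once, because the handle framing differs by one from the framing given by $D$. Take $\Delta$ to be a product in a collar of $\partial B^4$ containing the pushed-in $P_i$. Then $\Delta$ meets $\Sigma_1$ once and misses the other spheres, so $\Delta,\Sigma_1,\dots,\Sigma_l$ is a linear configuration.

Cap off $V$ with a ball to get a closed negative-definite manifold. The union of this ball with a neighbourhood of the configuration is $-X$, where $X$ is the $2$-handlebody given by $K$ with framing $|v|^2$, followed by the chain $(b_1,\dots,b_l)$. The complement of $-X$ is negative-definite. Its oriented boundary is $\partial X$, the surgery on $K$ with slope $|v|^2-(1-\alpha)$.
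\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seifert}(b)]
Take the vectors $u^i_j$ and $z^i_j$ of Proposition \ref{prop:knots} for each $\alpha_i$ with $1\le i\le k$, placed in mutually orthogonal lattices. Put $u_0=\sum_iu_0^i$, and list the vectors $u^i_j$ with $j\ge1$ in lexicographic order of $(i,j)$. Let $R$ be an integer given by Lemma \ref{lem:rigid} for $u_0$ and this list, with $\kappa=e-k$ and with $A\ge1$ an upper bound for the weights in the chain of $\alpha_0$.

Use Proposition \ref{prop:knots}(b) to choose $K_1,\dots,K_k$ in turn, of types $v^1,\dots,v^k$. The first parameter of each knot is arbitrary, so we can arrange that $1$, followed by all the parameters $y^i_j$, is an $R$-sparse sequence. Put $n_i=|v^i|^2-1$, so that $S^3_{n_i+\alpha_i}(K_i)$ bounds. The connected sum has type $v=u_0+\sum y^i_ju^i_j$, and
$$n_1+\dots+n_k+e=|v|^2+\kappa.$$
By $(*)$, Lemma \ref{lem:obstr} applies with $n=|v|^2+\kappa$. It gives $\sigma$ and vectors $w_1,\dots,w_l$ realising the chain of $\alpha_0$. Lemma \ref{lem:rigid} then gives $\tilde u_0$ and the $\tilde u^i_j$. Define
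$$E=\tilde u_0-\sum_i\tilde u^i_1,\qquad \tilde z^i_j=\tilde u^i_j-\tilde u^i_{j+1}\quad(j\ge1),$$
where the last term is omitted at the end of each chain.

These vectors have the same pairings as $\sum_iz^i_0$ and the $z^i_j$, except that $|E|^2=k+\kappa=e$. Hence $E$ is a central vertex of weight $e$, with $k$ legs attached which are the chains of $\alpha_1,\dots,\alpha_k$. Each of $w_1,\dots,w_l$ is orthogonal to all the $\tilde u^i_j$, so it is orthogonal to these legs and has the same pairing with $E$ as with $\sigma$. These vectors therefore form the remaining leg, and $\Lambda(e;\alpha_0,\dots,\alpha_k)$ is representable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
By Theorem \ref{thm:seifert}(b) and (OS1), we have $F\ge e-\alpha_0$ whenever $\Lambda(e;\alpha_0,\dots,\alpha_k)$ is not representable.

(a) Suppose $\alpha_1$ is the smallest of the $\alpha_i$. Repeated use of Theorem \ref{thm:main}(a) gives $F\le k-1+\alpha_1$.

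For the lower bound we use an inequality of Issa and McCoy \cite[Theorem 6]{im}, whose argument we follow; see also \cite[Lemma 3.3]{ll}. It says that if the orthogonal sum of the chains of $\beta_1,\dots,\beta_p$ embeds in $\zz^N$, and some unit vector pairs nontrivially with the first vertex of every chain, then $\sum\beta_i\le1$.

Let $1-\alpha_1<\alpha_0<1$, and suppose that $\Lambda(k;\alpha_0,\dots,\alpha_k)$ is representable. The image of the central vertex has at most $k$ nonzero coordinates. The first vertex of each of the $k+1$ legs is nonzero in one of these coordinates, so two legs use the same one. Then $\alpha_i+\alpha_j\le1$ for some $0\le i<j\le k$, a contradiction. Hence $F\ge k-\alpha_0$. Now let $\alpha_0$ decrease to $1-\alpha_1$.

(b) The bound $F\le1$ follows from (OS1) and (OS2). If $1-\alpha-\beta<\alpha_0<1$, then $\Lambda(1;\alpha_0,\alpha,\beta)$ contains a vector of negative square and so is not representable. Thus $F\ge\alpha+\beta$. If $\alpha=a/p$ and $\beta=1-b/q$, then Lemma \ref{lem:farey} and Theorem \ref{thm:seifert}(a), with $\alpha_0$ increasing to $1/pq$, give $F\le1-1/pq=\alpha+\beta$.

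(c) Part (b) gives $F(1/2,1/3)=5/6$, so $F(1/2,\beta)\le5/6$ by (OS1). It remains to show that $\Lambda(1;\alpha_0,1/2,\beta)$ is not representable when $3/10<\beta<1/3$ and $1/6<\alpha_0<1/5$. In this range the chain of $\beta$ begins $(4,2,2)$ and has a fourth entry. The chain of $\alpha_0$ begins with $6$ and has a second entry.

Suppose there is a representation, with pairing $-1$ along every edge. The central vertex maps to a unit vector $f$, and the leg for $1/2$ maps to $f'-f$, where $f'$ is a unit vector orthogonal to $f$. The other two legs then map to
$$x_1-f-f',\ x_2,\ x_3,\ x_4,\ \dots\qquad\text{and}\qquad z_1-f-f',\ z_2,\ \dots,$$
with all $x_i$ and $z_i$ orthogonal to $f$ and $f'$. Here $x_1,x_2,x_3$ are roots, $|z_1|^2=4$ and $x_1\cdot z_1=-2$.

The orthogonal roots $x_1$ and $x_3$ are not congruent modulo $2$, since $x_4\cdot x_1=0$ and $x_4\cdot x_3=-1$. So they have disjoint supports, and we may take $x_i=e_i-e_{i+1}$ for $i=1,2,3$. The first four coordinates of $z_1$ are then $(c-2,c,c,c)$ for some $c$. As $|z_1|^2=4$, we have $c\in\{0,1\}$, and the other coordinates of $z_1$ vanish. The first four coordinates of $z_2$ are equal, so $z_1\cdot z_2$ is even. This contradicts $z_1\cdot z_2=-1$.
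\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\alpha\in(1/2,1)$ be rational and let $\varepsilon>0$. By Corollary \ref{cor:F}(a) there are knots $K_i$ and integers $n_i$ with $m(K_i)\le n_i+\alpha$ and
$$m(K_1\#\cdots\#K_k)\ge n_1+\dots+n_k+k-1+\alpha-\varepsilon.$$
Therefore
$$m(K_1\#\cdots\#K_k)-\sum_i m(K_i)\ge(k-1)(1-\alpha)-\varepsilon.$$
Let $\alpha\to1/2$ and $\varepsilon\to0$.
\end{proof}

When $\alpha+\beta<1$, Corollary \ref{cor:F} shows that both $F(\alpha,\beta)=\alpha+\beta$ and $F(\alpha,\beta)>\alpha+\beta$ occur. By Theorem \ref{thm:seifert}, $F$ would be determined throughout this range by the lattices $\Lambda(1;\alpha_0,\alpha,\beta)$ if every positive-definite representable one had a boundary $M(1;\alpha_0,\alpha,\beta)$ which bounds. We do not know whether this is the case.

\end{document}
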